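\documentclass[a4paper,11pt,leqno]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mc}{\mathcal}
\newcommand{\veps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{\Large\textbf{A short proof of $L^\infty$-based well-posedness\\ for incompressible fluids with odd viscosity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsubsection*{Abstract}
{\footnotesize
Fanelli and Vasseur proved that the equations of a planar non-homogeneous incompressible fluid with odd viscosity are locally well-posed
in the Besov spaces $B^s_{\infty,r}$, down to the endpoint $B^1_{\infty,1}$. We prove their theorem by a single contraction argument.
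We treat the effective velocity as an independent unknown and drop incompressibility; both constraints are then recovered from linear
transport equations. No Sobolev well-posedness theory, regularised problem or compactness argument is needed.
The same estimates give their blow-up criterion and lifespan bound in a stronger form: the exponent $5/2$ in the criterion becomes $1$,
and the four iterated logarithms in the lifespan become two, for every $s>1$.
\par}

\paragraph*{\small 2020 Mathematics Subject Classification:}{\footnotesize 35Q35 (primary); 35A01, 35B44, 76B03 (secondary).}

\paragraph*{\small Keywords:}{\footnotesize odd viscosity; variable density; effective velocity; propagation of constraints; Besov spaces; lifespan.}

\section{Introduction}

In a planar fluid whose microscopic dynamics breaks parity and time reversal, the viscous stress may have a component which does no work
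\cite{Avron}. This \emph{odd viscosity} contributes a second order term to the momentum equation but has no smoothing effect, so that
even local existence of solutions is not obvious. This paper gives a direct construction of solutions when the density is variable.

\subsection{The system of equations}

The density $\rho$, the velocity $u$ and the pressure $\Pi$ are functions of $(t,x)\in\R_+\times\R^2$ which satisfy
\begin{equation}\label{eq:odd}
\left\{\begin{aligned}
&\p_t\rho+\dv(\rho u)=0\\
&\p_t(\rho u)+\dv(\rho\,u\otimes u)+\nabla\Pi+\nu_0\dv\big(\rho\,(\nabla u^\perp+\nabla^\perp u)\big)=0\\
&\dv u=0.
\end{aligned}\right.
\end{equation}
The coefficient $\nu_0\neq0$ is fixed throughout. We look for velocities in the Besov spaces $B^s_{\infty,r}$, with
\begin{equation}\label{eq:Lip}
s>1\ \text{ and }\ r\in[1,+\infty],\qquad\text{or}\qquad s=r=1.
\end{equation}
The difficulty is that $\rho$ must have one derivative more than the field $u$ which transports it.

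\subsection{Previous results}

Fanelli, Granero-Belinch\'on and Scrobogna \cite{FGS} solved \eqref{eq:odd} locally in $H^s$, $s>2$, without the term $\nabla^\perp u$.
Fanelli and Vasseur \cite{FV} treated the full system. They found that $u$ and the \emph{effective velocity}
$W=u-2\nu_0\nabla^\perp\log\rho$ transport each other, like the Els\"asser variables of ideal magnetohydrodynamics (MHD).
From this they obtained local well-posedness under \eqref{eq:Lip}, a blow-up criterion and a lower bound for the lifespan.
Their solutions are built from those of \cite{FGS} by two successive approximations, each followed by a compactness argument.
The uniform bounds come from two vorticity equations, and uniqueness is proved separately.

More recently, Pageard \cite{Pageard} dealt with general density-dependent coefficients in $H^s$, $s>2$. He shortened the derivation of the
Els\"asser formulation, and estimated the two velocities instead of their vorticities. He also pointed out an obstacle to solving that
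formulation directly: its solutions are not known in advance to satisfy the relation between $W$, $u$ and $\rho$ \cite[Section 1.2]{Pageard}.
His construction goes through a viscous regularisation.

Related lifespan bounds are known for the density-dependent Euler equations \cite{DF} and for ideal MHD \cite{CF}.
As in \cite{FV}, they rest on Vishik's transport estimate \cite{Vishik}. Pan \cite{Pan} obtained triple logarithmic bounds for those two
systems by a Lagrangian bootstrap. For the former, a blow-up criterion in terms of $\int\|\nabla u\|_{L^\infty}\dd t$ alone is due to Bae, Lee and Shin \cite{BLS}.

\subsection{Contents of the paper}

We prove the two main results of \cite{FV}, Theorems 3.1 and 3.2 there, using only the textbook facts listed in the Appendix.
The simplification comes from three observations.

First, the relation between the two velocities is propagated. If $u$ and another field $w$ transport each other under \emph{the same} force,
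then $u-2\nu_0\nabla^\perp\log\rho-w$ solves a homogeneous linear equation. We may therefore solve for $(\rho,u,w)$ as independent unknowns,
all in $B^s_{\infty,r}$. One contraction gives existence and uniqueness, and the extra derivative of $\rho$ is read off at the end.

Second, it is easier to estimate the force $F=-\rho^{-1}\nabla(\Pi-\nu_0\rho\curl u)$ than the pressure. It solves a div-curl system in which
the density appears only once. The resulting bound is linear in the Lipschitz norms, so it also gives the blow-up criterion.

Third, for $s>1$ the smallness of $\nabla\rho$ only has to be propagated in $L^\infty$, where no derivative is lost. Interpolation and the
logarithmic inequality of Beale, Kato and Majda \cite{BKM} then give the lifespan.

The other ingredients are borrowed. The reformulation is that of \cite{FV}, derived as in \cite{Pageard}; the linear equation mentioned above
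is the induction equation of MHD. Contracting a ball of a strong norm in a weak metric is Kato's method \cite{Kato}.
Solving first and recovering $\dv u=0$ afterwards is a classical device for the Euler equations \cite[Chapter 7]{BCD}.
The use of an $L^2$ bound and interpolation for the pressure, and of a divergence structure at the endpoint, comes from \cite{Danchin,DF}.
That the source of vorticity vanishes with the ``magnetic field'' is exploited in \cite{CF,FV}, and the logarithmic inequality is used for lifespans in \cite{Pan}.

\medbreak
Section \ref{s:reform} contains the reformulation and the statements. The estimates are in Section \ref{s:est}, and the theorems are proved in Section \ref{s:proof}.

\subsection*{Notation}

We set $v^\perp=(-v_2,v_1)$, $\nabla^\perp=(-\p_2,\p_1)$ and $\curl v=\p_1v_2-\p_2v_1$. The $k$-th columns of $\nabla v$ and $\nabla^\perp v$ are
$\nabla v_k$ and $\nabla^\perp v_k$, and $\dv$ acts on columns. If $a$ is Lipschitz and $f$ is bounded, $a\,\p f$ means the distribution $\p(af)-f\,\p a$.
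We write $\log_+y=\log\max\{1,y\}$.

The pair $(s,r)$ satisfies \eqref{eq:Lip}, and $B^\sigma$ stands for $B^\sigma_{\infty,r}(\R^2)$. All densities take values in a fixed interval
$[\rho_*,\rho^*]\subset\,]0,+\infty[$. The constants $C$, $c$, and those implicit in $\lesssim$, may depend on $s,r,\nu_0,\rho_*,\rho^*$.
In Subsections \ref{ss:close} and \ref{ss:life} they may also depend on $\|u_0\|_{L^2}$.

\section{Reformulation and main statements}\label{s:reform}

\subsection{The effective velocity as an independent unknown}

Define
\[
\omega:=\curl u,\qquad b:=\nabla^\perp\log\rho,\qquad W:=u-2\nu_0b,\qquad \Pi^0:=\Pi-\nu_0\rho\omega.
\]
The Els\"asser formulation of \cite{FV} is the system
\begin{equation}\label{eq:Els}
\left\{\begin{aligned}
&\p_t\rho+u\cdot\nabla\rho=0\\
&\rho\,(\p_tu+W\cdot\nabla u)+\nabla\Pi^0=0\\
&\rho\,(\p_tW+u\cdot\nabla W)+\nabla\Pi^0=0\\
&\dv u=\dv W=0.
\end{aligned}\right.
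\end{equation}
The next lemma lets us pass between \eqref{eq:odd} and \eqref{eq:Els} in both directions.

\begin{lemma}\label{l:alg}
Let $\rho,u,w\in L^\infty([0,T];W^{1,\infty})$, with $\rho\geq\rho_*$, $\dv u=0$ and $\p_t\rho+u\cdot\nabla\rho=0$.
Then the second equations of \eqref{eq:odd} and \eqref{eq:Els} are equivalent. Moreover,
\begin{equation}\label{eq:b}
\p_tb+u\cdot\nabla b=b\cdot\nabla u,
\end{equation}
and the defect $d:=W-w$ satisfies
\begin{equation}\label{eq:defect}
\p_td+u\cdot\nabla d-d\cdot\nabla u=(\p_tu+w\cdot\nabla u)-(\p_tw+u\cdot\nabla w).
\end{equation}
\end{lemma}

\begin{proof}
Since $\dv u=0$, we have $\nabla u^\perp=\nabla^\perp u-\omega\,\mathrm{Id}$. Also,
$\dv(\rho\nabla^\perp u_k)=\nabla\rho\cdot\nabla^\perp u_k=-\rho\,b\cdot\nabla u_k$. Hence the odd viscosity term equals
$-2\nu_0\rho\,b\cdot\nabla u-\nu_0\nabla(\rho\omega)$, which proves the first claim.

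For $\dv u=0$, the identity $\nabla^\perp(u\cdot\nabla f)=u\cdot\nabla\nabla^\perp f-\nabla^\perp f\cdot\nabla u$ holds for smooth $f$,
and for Lipschitz $f$ by mollification. Applying $\nabla^\perp$ to $(\p_t+u\cdot\nabla)\log\rho=0$ thus gives \eqref{eq:b}.
By \eqref{eq:b}, we may replace $d$ by $u-w$ on the left of \eqref{eq:defect}, and the two sides then agree.
\end{proof}

\subsection{Well-posedness and lifespan in endpoint spaces}

The first statement is Theorem 3.1 of \cite{FV}.\footnote{In that statement the factor $2$ is missing from the effective velocity, a misprint.
Our $W$ is the field defined and used in the rest of \cite{FV}.}

\begin{thm}\label{t:wp}
Assume \eqref{eq:Lip}. Let $\rho_0\in B^{s+1}_{\infty,r}$ with $0<\rho_*\leq\rho_0\leq\rho^*$, and let $u_0\in L^2\cap B^s_{\infty,r}$ with $\dv u_0=0$.
For some $T>0$, system \eqref{eq:odd} has a unique solution $(\rho,u,\nabla\Pi)$ on $[0,T]\times\R^2$ with datum $(\rho_0,u_0)$ such that
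\begin{enumerate}[(i)]
\item $\rho\in C([0,T];B^{s+1}_{\infty,r})$ and $\rho_*\leq\rho\leq\rho^*$;
\item $u\in C([0,T];L^2\cap B^s_{\infty,r})$;
\item $\nabla\Pi\in C([0,T];B^{s-2}_{\infty,r})$ and $\nabla\Pi^0\in C([0,T];L^2\cap B^s_{\infty,r})$.
\end{enumerate}
If $r=+\infty$, continuity in the Besov spaces is meant in the weak-$*$ sense. Furthermore, $(\rho,u,W,\nabla\Pi^0)$ solves \eqref{eq:Els}.
\end{thm}

The second statement contains Theorem 3.2 of \cite{FV}, which consists of (a) for $q=5/2$ and of (c). We set
\[
E(t):=1+\|u(t)\|_{B^s}+\|W(t)\|_{B^s},\qquad E_0:=E(0),\qquad \omega_0:=\curl u_0,\qquad \veps:=\|\nabla\rho_0\|_{L^\infty}.
\]

\begin{thm}\label{t:life}
Let $T^*$ be the lifespan of the solution given by Theorem \ref{t:wp}.
\begin{enumerate}[(a)]
\item If $T^*<+\infty$, then $\displaystyle\int_0^{T^*}\big(\|\nabla u\|^q_{L^\infty}+\|\nabla^2\rho\|^q_{L^\infty}\big)\dd t=+\infty$ for every $q\geq1$.
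\item If $s>1$, there is $c=c(s,r,\nu_0,\rho_*,\rho^*,\|u_0\|_{L^2})>0$ such that
\[
T^*\geq c\,\max\left\{\frac1{E_0}\,,\ \frac1{1+\|\omega_0\|_{L^\infty}}\,\log_+\frac{c\,\log_+(1/\veps)}{1+\log E_0}\right\}.
\]
\item Let $s>2$ or $(s,r)=(2,1)$, and set $H:=1+\|(\omega_0,\Delta\log\rho_0)\|_{B^1_{\infty,1}}$.
There is $K=K(\nu_0,\rho_*,\rho^*,\|u_0\|_{L^2})>0$ such that, with $L(y):=\log(1+KH^{-3}y)$,
\[
T^*\geq\frac KH\,(L\circ L\circ L\circ L)\left(\frac1{\|\nabla\rho_0\|_{B^1_{\infty,1}}}\right).
\]
\end{enumerate}
For constant $\rho_0$, the bounds in (b) and (c) mean that $T^*=+\infty$.
\end{thm}

\section{\textsl{A priori} estimates}\label{s:est}

\subsection{A linear estimate for the pressure force}

Let $\Q_\rho$ be the orthogonal projector of $L^2(\rho\dd x)$ onto the orthogonal complement of the divergence-free fields.
Equivalently, $F=\Q_\rho G$ is the unique $L^2$ field such that
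\begin{equation}\label{eq:Q}
\dv F=\dv G,\qquad\curl(\rho F)=0.
\end{equation}
We have $\|F\|_{L^2}\leq(\rho^*/\rho_*)^{1/2}\|G\|_{L^2}$. If $F'=\Q_{\rho'}G'$ is a second such field, then
\begin{equation}\label{eq:diff}
F-F'=\Q_\rho(G-G'-h)+h,\qquad\text{where}\quad h:=\frac{\rho'-\rho}{\rho}\,F'.
\end{equation}
Indeed, $F-F'-h$ has the required divergence, and $\rho(F-F'-h)=\rho F-\rho'F'$ is curl-free.

\begin{lemma}\label{l:Q}
Let $\rho\in B^s$ with $\rho_*\leq\rho\leq\rho^*$, and let $G\in L^2$ with $\dv G\in B^{s-1}$. Then
\[
\|\Q_\rho G\|_{B^s}\lesssim\|\dv G\|_{B^{s-1}}+\|\rho\|_{B^s}^{1+1/s}\,\|G\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Let $F=\Q_\rho G$. The second equation in \eqref{eq:Q} reads
\begin{equation}\label{eq:curlF}
\curl F=-b\cdot F.
\end{equation}
Mollifying $\rho$ and $G$ with a non-negative kernel does not increase the norms in the statement, and the corresponding fields converge to $F$ in $L^2$ by \eqref{eq:diff}.
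By the Fatou property, we may thus assume that $G\in H^k$ and $\rho\in W^{k,\infty}$ for all $k$. Then $F\in H^k$ implies $\dv F,\curl F\in H^k$, hence $F\in H^{k+1}$.
In particular, $X:=\|F\|_{B^s}$ is finite.

Set $\lambda:=\|\rho\|_{B^s}^{1/s}\gtrsim1$ and $Y:=\lambda^{s+1}\|F\|_{L^2}$. By \eqref{a:comp}, $\|\log\rho\|_{B^s}\lesssim\lambda^s$.
Interpolating with $\|\log\rho\|_{L^\infty}\lesssim1$ if $s>1$, we get
\[
\|b\|_{B^{s-1}}\lesssim\lambda^s,\qquad \|b\|_{L^\infty}\leq\|b\|_{B^0_{\infty,1}}\lesssim\lambda.
\]
Write $b\cdot F=\mc T_Fb+\mc T'_bF$ as in \eqref{a:Bony}. By \eqref{a:para} and \eqref{a:L2},
\[
\|\mc T_Fb\|_{B^{s-1}}\lesssim\lambda^s\|F\|_{L^\infty}\lesssim Y^{\frac s{s+1}}X^{\frac1{s+1}}.
\]
Next, $\|\mc T'_bF\|_{B^s}\lesssim\lambda X$ by \eqref{a:para}, while
\[
\|\mc T'_bF\|_{L^2}\leq\|b\cdot F\|_{L^2}+\sum_j\|S_{j-1}F\|_{L^2}\|\Delta_jb\|_{L^\infty}\lesssim\lambda\|F\|_{L^2}.
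\]
So \eqref{a:L2} gives $\|\mc T'_bF\|_{B^{s-1}}\lesssim Y^{\frac1{s+1}}X^{\frac s{s+1}}$. The div-curl inequality \eqref{a:divcurl} now yields
\[
X\lesssim Y+\|\dv G\|_{B^{s-1}}+Y^{\frac s{s+1}}X^{\frac1{s+1}}+Y^{\frac1{s+1}}X^{\frac s{s+1}},
\]
and we conclude by Young's inequality.
\end{proof}

\subsection{Estimates of the non-linear term}

For Lipschitz fields $u$ and $w$, not necessarily divergence-free, let $N(u,w):=u\cdot\nabla w-u\dv w$. The second derivatives cancel in its divergence:
\begin{equation}\label{eq:N}
\dv N(u,w)=\nabla^\perp u_2\cdot\nabla w_1-\nabla^\perp u_1\cdot\nabla w_2=\dv N(w,u).
\end{equation}
This is a direct computation for smooth fields, and follows in general by mollification. Since $\nabla^\perp f$ is divergence-free, \eqref{a:Bony} gives
$\nabla^\perp f\cdot\nabla g=\mc T_{\nabla g}\nabla^\perp f+\dv\big(\mc T'_{\nabla^\perp f}\,g\big)$. Hence, by \eqref{a:para}, and also at the endpoint $s=r=1$,
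\begin{equation}\label{est:N}
\|\dv N(u,w)\|_{B^{s-1}}\lesssim\|\nabla w\|_{L^\infty}\|u\|_{B^s}+\|\nabla u\|_{L^\infty}\|w\|_{B^s}.
\end{equation}

Let $Z$ be the set of triplets $z=(\rho,u,w)$ with components in $B^s$ such that $\rho_*\leq\rho\leq\rho^*$ and $u\in L^2$. We set
\[
\|z\|_Z:=\|\rho\|_{B^s}+\|u\|_{B^s}+\|w\|_{B^s}+\|u\|_{L^2},\qquad\mc F(z):=\Q_\rho N(u,w).
\]
As $\|N(u,w)\|_{L^2}\lesssim\|u\|_{L^2}\|\nabla w\|_{L^\infty}$, the field $\mc F(z)$ is well defined. Lemma \ref{l:Q} and \eqref{est:N} give
\begin{equation}\label{est:F}
\|\mc F(z)\|_{L^2\cap B^s}\lesssim\|(\nabla u,\nabla w)\|_{L^\infty}\Big(\|(u,w)\|_{B^s}+\|\rho\|_{B^s}^{1+1/s}\|u\|_{L^2}\Big).
\end{equation}

\begin{lemma}\label{l:Lip}
If $z,z'\in Z$ have norms at most $R$, then
\[
\|\mc F(z)-\mc F(z')\|_{L^2\cap B^s}\leq C_R\|z-z'\|_Z,\qquad\|\mc F(z)-\mc F(z')\|_{L^2}\leq C_R\|z-z'\|_{L^2}.
\]
\end{lemma}

\begin{proof}
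By \eqref{eq:diff}, with $h=(\rho'-\rho)\rho^{-1}\mc F(z')$,
\[
\mc F(z)-\mc F(z')=\Q_\rho\big(N(u-u',w)+N(u',w-w')-h\big)+h.
\]
Since $B^s$ is an algebra, \eqref{est:F} shows that $\|h\|_{L^2\cap B^s}\leq C_R\|\rho-\rho'\|_{B^s}$ and $\|h\|_{L^2}\leq C_R\|\rho-\rho'\|_{L^2}$.
The first inequality follows from Lemma \ref{l:Q} and \eqref{est:N}. For the second we may assume $z-z'\in L^2$. By \eqref{eq:Q} and \eqref{eq:N}, we can replace
$N(u',w-w')$ by $N(w-w',u')$. No difference is then differentiated, and the $L^2$ bound for $\Q_\rho$ applies.
\end{proof}

\subsection{Growth of the high norms}\label{ss:close}

The system we are going to solve has no constraint:
\begin{equation}\label{eq:free}
\p_t\rho+u\cdot\nabla\rho=0,\qquad\p_tu+w\cdot\nabla u=\mc F(z),\qquad\p_tw+u\cdot\nabla w=\mc F(z).
\end{equation}

\begin{lemma}\label{l:growth}
Let $(\rho,u,\nabla\Pi)$ be a solution of \eqref{eq:odd} with properties (i)--(iii). Then \eqref{eq:Els} holds, $z=(\rho,u,W)$ solves \eqref{eq:free},
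and $\nabla\Pi^0=-\rho\mc F(z)$. Moreover, with $\Lambda:=\|(\nabla u,\nabla W)\|_{L^\infty}$,
\begin{equation}\label{est:E}
\|z\|_Z\lesssim E,\qquad\|\mc F(z)\|_{B^s}\lesssim\Lambda E,\qquad E(t)\leq E_0\exp\Big(C\int_0^t\Lambda\dd\tau\Big).
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{l:alg} with $w=W$ gives \eqref{eq:Els}. The field $F:=-\rho^{-1}\nabla\Pi^0\in L^2$ satisfies $\curl(\rho F)=0$ and, by the third equation of \eqref{eq:Els},
$\dv F=\dv N(u,W)$. Thus $F=\mc F(z)$.

As $b\cdot\nabla\rho=0$, the density is also transported by $W$, so that
\[
\p_t(\rho|u|^2)+\dv(\rho|u|^2W)=2\rho F\cdot u.
\]
Here $\rho|u|^2$, $\rho|u|^2W$ and $\rho F\cdot u$ are bounded in $L^1$, and $\int\rho F\cdot u\dd x=0$ by the definition of $\Q_\rho$. Hence
$\|u(t)\|_{L^2}\lesssim\|u_0\|_{L^2}$. By \eqref{a:interp}, \eqref{a:comp} and the relation $2\nu_0b=u-W$,
\[
\|\rho\|_{B^s}^{1+1/s}\lesssim\|\rho\|_{B^{s+1}}\lesssim1+\|\log\rho\|_{B^{s+1}}\lesssim1+\|b\|_{B^s}\lesssim E.
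\]
Together with \eqref{est:F}, this proves the first two bounds. The transport estimate \eqref{a:transpB} for $u$ and $W$ then gives
$E(t)\leq E_0+C\int_0^t\Lambda E\dd\tau$, and Gr\"onwall's lemma gives the third.
\end{proof}

\section{Proof of the main results}\label{s:proof}

\subsection{Proof of existence}

Given $z_0\in Z$ and $R,T>0$, let
\[
\mc X:=\Big\{z:[0,T]\to Z\ \Big|\ z-z_0\in C([0,T];L^2),\quad\sup_{[0,T]}\|z\|_Z\leq R\Big\}.
\]
By the Fatou property, $\mc X$ is complete for the distance $\delta(z,z'):=\sup_{[0,T]}\|z-z'\|_{L^2}$. Notice that no decay is required of $\rho_0$ or $w_0$.

\begin{prop}\label{p:fix}
For each $R>0$ there is $T_R>0$ such that, if $\|z_0\|_Z\leq R/2$ and $T\leq T_R$, system \eqref{eq:free} has exactly one solution in $\mc X$ with datum $z_0$.
\end{prop}

\begin{proof}
For $z\in\mc X$, the force $\mc F(z)$ is bounded by $C_R$ in $L^2\cap B^s$ and is continuous in $L^2$, by \eqref{est:F} and Lemma \ref{l:Lip}.
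Let $\hat z=(\hat\rho,\hat u,\hat w)$ solve the linear equations
\[
\p_t\hat\rho+u\cdot\nabla\hat\rho=0,\qquad\p_t\hat u+w\cdot\nabla\hat u=\mc F(z),\qquad\p_t\hat w+u\cdot\nabla\hat w=\mc F(z),\qquad\hat z(0)=z_0.
\]
The solutions we seek are exactly the fixed points of $z\mapsto\hat z$. We have $\rho_*\leq\hat\rho\leq\rho^*$ and, by \eqref{a:transpL} and \eqref{a:transpB},
\[
\|\hat z(t)\|_Z\leq e^{CRT}\big(R/2+C_RT\big)\leq R
\]
if $T$ is small in terms of $R$. Also $\hat u\in C([0,T];L^2)$, and $\p_t\hat\rho$, $\p_t\hat w$ are bounded in $L^2$ because $u$ and $\mc F(z)$ are. Hence $\hat z\in\mc X$.

For $z,z'\in\mc X$, the differences vanish at $t=0$ and solve
\begin{align*}
(\p_t+u\cdot\nabla)(\hat\rho-\hat\rho')&=(u'-u)\cdot\nabla\hat\rho',\\
(\p_t+w\cdot\nabla)(\hat u-\hat u')&=(w'-w)\cdot\nabla\hat u'+\mc F(z)-\mc F(z'),\\
(\p_t+u\cdot\nabla)(\hat w-\hat w')&=(u'-u)\cdot\nabla\hat w'+\mc F(z)-\mc F(z').
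\end{align*}
By Lemma \ref{l:Lip}, the right-hand sides are at most $C_R\,\delta(z,z')$ in $L^2$. So \eqref{a:transpL} gives
$\delta(\hat z,\hat z')\leq C_RTe^{CRT}\delta(z,z')$, and the map is a contraction for small $T$.
\end{proof}

\paragraph*{Recovering the constraints.}
Let $(\rho_0,u_0)$ be as in Theorem \ref{t:wp}, and put $w_0:=u_0-2\nu_0\nabla^\perp\log\rho_0\in B^s$. Let $z=(\rho,u,w)$ be the solution
given by Proposition \ref{p:fix} with $R=2\|z_0\|_Z$. By \eqref{eq:Q} and \eqref{eq:N},
\[
\p_t\dv u=\dv\big(N(w,u)-w\cdot\nabla u\big)=-\dv(w\dv u).
\]
Thus the bounded function $f=\dv u$ solves $\p_tf+w\cdot\nabla f=-f\dv w$ with zero datum. By \eqref{a:transpL} with $p=\infty$ and Gr\"onwall's lemma, $\dv u=0$.

Lemma \ref{l:alg} now applies. The right-hand side of \eqref{eq:defect} is $\mc F(z)-\mc F(z)=0$, so the bounded field $d=W-w$ solves
\[
\p_td+u\cdot\nabla d=d\cdot\nabla u,\qquad d(0)=0.
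\]
The same argument gives $d=0$, that is, $w=W$. Since $\rho\mc F(z)$ is curl-free, we may write it as $-\nabla\Pi^0$, and then \eqref{eq:Els} holds.
By Lemma \ref{l:alg}, $(\rho,u,\nabla\Pi)$ solves \eqref{eq:odd}, with $\Pi:=\Pi^0+\nu_0\rho\omega$.

\paragraph*{Regularity of the solution.}
Let $r<+\infty$. By the transport theory recalled in the Appendix, $z$ is continuous in time for $\|\cdot\|_Z$. Hence $\mc F(z)\in C([0,T];L^2\cap B^s)$, by Lemma \ref{l:Lip}.
As $B^s$ is an algebra, properties (i)--(iii) follow from the formulas
\[
2\nu_0\nabla^\perp\rho=\rho\,(u-w),\qquad\nabla\Pi^0=-\rho\,\mc F(z),\qquad\rho\,\omega=\curl(\rho u)-u\cdot\nabla^\perp\rho.
\]
If $r=+\infty$, these formulas give boundedness in the stated spaces, and the above argument with $(1,1)$ in place of $(s,r)$ gives continuity in
the corresponding larger spaces. Together these imply weak-$*$ continuity.

\subsection{Uniqueness}

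Take two solutions on $[0,T]$ with properties (i)--(iii) and the same datum. By Lemma \ref{l:growth}, they give two solutions of \eqref{eq:free} which are
bounded in $Z$, say by $R/2$. For each of them, $u$ is continuous in $L^2$ and $\p_t\rho$, $\p_tW$ are bounded in $L^2$, so both belong to $\mc X$.
By Proposition \ref{p:fix}, applied on successive intervals of length at most $T_R$, they coincide. So do the pressure gradients, since
$\nabla\Pi=-\rho\mc F(z)+\nu_0\nabla(\rho\omega)$. Theorem \ref{t:wp} is proved. \qed

\subsection{Blow-up criterion and lower bounds for the lifespan}\label{ss:life}

We now prove Theorem \ref{t:life}, in the notation of Lemma \ref{l:growth}.

\paragraph*{Step 1: the blow-up criterion.}
We may assume throughout that $T^*<+\infty$. Then
\begin{equation}\label{eq:U}
U(t):=\int_0^t\Lambda\dd\tau\longrightarrow+\infty\qquad\text{as }t\to T^*.
\end{equation}
Otherwise $\|z\|_Z$ would stay below some $R/2$ by \eqref{est:E}, and restarting from a time later than $T^*-T_R$ would extend the solution.
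Landau's inequality $\|\nabla\rho\|_{L^\infty}^2\lesssim\|\rho\|_{L^\infty}\|\nabla^2\rho\|_{L^\infty}$ gives
$\Lambda\lesssim\|\nabla u\|_{L^\infty}+\|\nabla^2\rho\|_{L^\infty}$. This proves (a) for $q=1$, and H\"older's inequality gives it for $q>1$.

Moreover, $U'=\Lambda\lesssim E\leq E_0e^{CU}$, so that $1-e^{-CU(t)}\lesssim E_0t$. By \eqref{eq:U}, $T^*\geq c/E_0$.

\paragraph*{Step 2: the double logarithm.}
Let $s>1$ and $\theta:=1-1/s$. We only use $\|\nabla\rho_0\|_{L^\infty}\leq\veps$, so we may suppose $\veps>0$; constant densities are covered by letting $\veps\to0$. Set
\[
M:=1+\|\omega_0\|_{L^\infty},\qquad V(t):=1+\log E_0+U(t).
\]
Then $V'=\Lambda$ and $\|b\|_{B^s}\lesssim E\leq e^{CV}$. Equation \eqref{eq:b} gives $\|b\|_{L^\infty}\lesssim\veps e^{CV}$. By \eqref{a:interp},
\begin{equation}\label{est:b}
\|b\|_{W^{1,\infty}}\lesssim\|b\|_{L^\infty}^\theta\|b\|_{B^s}^{1-\theta}\lesssim\veps^\theta e^{CV}.
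\end{equation}
Take the curl of $\p_tu+W\cdot\nabla u=\mc F(z)$. Using \eqref{eq:curlF} and $\p_1u\cdot\nabla u_2-\p_2u\cdot\nabla u_1=\omega\dv u=0$, we find
\[
\p_t\omega+W\cdot\nabla\omega=-b\cdot\mc F(z)+2\nu_0\big(\p_1b\cdot\nabla u_2-\p_2b\cdot\nabla u_1\big).
\]
By \eqref{est:E} and \eqref{est:b}, the right-hand side is bounded by $C\veps^\theta e^{CV}V'$. Therefore
\[
\|\omega\|_{L^\infty}\leq\|\omega_0\|_{L^\infty}+C\veps^\theta e^{CV}.
\]
For any integer $n\geq1$, using \eqref{a:block} on the blocks $0\leq j<n$ gives
\[
\|\nabla u\|_{L^\infty}\lesssim\|u\|_{L^2}+n\|\omega\|_{L^\infty}+2^{-n(s-1)}E.
\]
We choose $n\lesssim V$ so that the last term is at most $1$. Since $\Lambda\lesssim\|\nabla u\|_{L^\infty}+\|\nabla b\|_{L^\infty}$, we obtain, for some constant $C_1$,
\[
V'\leq C_1\big(M+\veps^\theta e^{C_1V}\big)V.
\]
Thus $V'\leq2C_1MV$ as long as $V\leq V_1:=\theta C_1^{-1}\log_+(1/\veps)$. If $V_1>V(0)$, then $V$ reaches $V_1$ before $T^*$ by \eqref{eq:U}, and this takes a time
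at least $(2C_1M)^{-1}\log\big(V_1/V(0)\big)$. Together with Step 1, this proves (b).

\paragraph*{Step 3: the bound of Fanelli and Vasseur.}
By uniqueness and (a), the lifespan does not change if we replace $(s,r)$ by $(2,1)$. For these indices, \eqref{a:divcurl} applied to $u_0$ and
$\nabla^\perp\log\rho_0$ gives $E_0\lesssim H$, and clearly $M\lesssim H$. So (b) yields, for some $c\in\,]0,1]$,
\[
T^*\geq\frac cH\max\{1,\log_+x\},\qquad\text{where}\quad x:=\frac cH\log_+\frac1\veps.
\]
Take $K:=c/3$ and $y:=1/\|\nabla\rho_0\|_{B^1_{\infty,1}}\leq2/\veps$. Then $L(y)\leq\log(1+1/\veps)\leq1+\log_+(1/\veps)$.
The function $L$ is increasing and lies below the identity, hence
\[
(L\circ L\circ L\circ L)(y)\leq L(L(y))\leq\log(2+x)\leq3\max\{1,\log_+x\}.
\]
This proves (c), and with it Theorem \ref{t:life}. \qed

\appendix

\section{Appendix -- Tools from Littlewood-Paley theory}

We list the standard facts used above; see Chapters 2 and 3 of \cite{BCD}.

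\subsection{Besov spaces and paraproducts}

Let $(\Delta_j)_{j\geq-1}$ be the non-homogeneous dyadic blocks on $\R^2$, let $S_j=\sum_{k<j}\Delta_k$, and let
$\|f\|_{B^\sigma_{\infty,r}}=\big\|(2^{j\sigma}\|\Delta_jf\|_{L^\infty})_j\big\|_{\ell^r}$.
If $f_n\to f$ in $\mc S'$, then $\Delta_jf_n\to\Delta_jf$ pointwise, whence the \emph{Fatou property} $\|f\|_{B^\sigma}\leq\liminf\|f_n\|_{B^\sigma}$. One has
\[
L^2\hookrightarrow B^{-1}_{\infty,\infty},\qquad B^0_{\infty,1}\hookrightarrow L^\infty\hookrightarrow B^0_{\infty,\infty},\qquad
B^s\hookrightarrow B^1_{\infty,1}\hookrightarrow W^{1,\infty}.
\]
For $\sigma_0<\sigma_1$ and $0<\alpha<1$, the interpolation inequality \cite[Theorem 2.80]{BCD} reads
\begin{equation}\label{a:interp}
\|f\|_{B^{(1-\alpha)\sigma_0+\alpha\sigma_1}_{\infty,1}}\lesssim\|f\|_{B^{\sigma_0}_{\infty,\infty}}^{1-\alpha}\|f\|_{B^{\sigma_1}_{\infty,\infty}}^{\alpha}.
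\end{equation}
With $\sigma_0=-1$ and $\sigma_1=s$, it gives
\begin{equation}\label{a:L2}
\|f\|_{L^\infty}\lesssim\|f\|_{L^2}^{\frac s{s+1}}\|f\|_{B^s}^{\frac1{s+1}},\qquad
\|f\|_{B^{s-1}}\lesssim\|f\|_{L^2}^{\frac1{s+1}}\|f\|_{B^s}^{\frac s{s+1}}.
\end{equation}
By the Bernstein and multiplier inequalities \cite[Lemmas 2.1 and 2.2]{BCD}, the norm $\|f\|_{B^{\sigma+1}}$ is equivalent to
$\|\Delta_{-1}f\|_{L^\infty}+\|\nabla f\|_{B^\sigma}$. For vector fields, $\|\Delta_{-1}v\|_{L^\infty}\lesssim\|v\|_{L^2}$ and
\begin{gather}
2^j\|\Delta_jv\|_{L^\infty}\lesssim\|\Delta_j\dv v\|_{L^\infty}+\|\Delta_j\curl v\|_{L^\infty}\qquad(j\geq0),\label{a:block}\\
\|v\|_{B^s}\lesssim\|\Delta_{-1}v\|_{L^\infty}+\|\dv v\|_{B^{s-1}}+\|\curl v\|_{B^{s-1}}.\label{a:divcurl}
\end{gather}

We use Bony's decomposition with the remainder included in one of the paraproducts:
\begin{equation}\label{a:Bony}
fg=\mc T_gf+\mc T'_fg,\qquad\mc T_gf:=\sum_jS_{j-1}g\,\Delta_jf,\qquad\mc T'_fg:=\sum_jS_{j+2}f\,\Delta_jg.
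\end{equation}
When both factors are vectors, the products are scalar products. By \cite[Theorems 2.82 and 2.85]{BCD},
\begin{equation}\label{a:para}
\|\mc T_gf\|_{B^\sigma}\lesssim\|g\|_{L^\infty}\|f\|_{B^\sigma}\quad(\sigma\in\R),\qquad
\|\mc T'_fg\|_{B^\sigma}\lesssim\|f\|_{L^\infty}\|g\|_{B^\sigma}\quad(\sigma>0).
\end{equation}
In particular, $B^\sigma$ is an algebra for $\sigma>0$. If $\sigma>0$, $f$ takes values in a compact interval $J$ and $\phi$ is smooth near $J$, then \cite[Theorem 2.87]{BCD}
\begin{equation}\label{a:comp}
\|\phi(f)\|_{B^\sigma}\leq C(\sigma,\phi,J)\,\big(1+\|f\|_{B^\sigma}\big).
\end{equation}

\subsection{Linear transport equations}

Let $v\in L^\infty([0,T];W^{1,\infty})$, with no condition on $\dv v$, and let $f_0$ and $g$ be bounded. The problem
\[
\p_tf+v\cdot\nabla f=g,\qquad f(0)=f_0
\]
has a unique bounded weak solution, obtained by integrating along the flow of $v$. Consequently, for $p\in\{2,\infty\}$,
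\begin{equation}\label{a:transpL}
\|f(t)\|_{L^p}\leq\exp\Big(\frac1p\int_0^t\|\dv v\|_{L^\infty}\dd\tau\Big)\Big(\|f_0\|_{L^p}+\int_0^t\|g\|_{L^p}\dd\tau\Big),
\end{equation}
and $f\in C([0,T];L^2)$ if $f_0\in L^2$ and $g\in L^1([0,T];L^2)$.

Suppose in addition that $f_0\in B^s$ and $v,g\in L^\infty([0,T];B^s)$, with $(s,r)$ as in \eqref{eq:Lip}. Then $f\in C([0,T];B^s)$ if $r<+\infty$, while $f$ is bounded and
weakly-$*$ continuous in $B^s$ if $r=+\infty$ \cite[Theorem 3.19]{BCD}. Applying \eqref{a:transpL} to $\Delta_jf$ with $p=\infty$, and using the commutator estimate
\cite[Lemma 2.100]{BCD}, one has
\begin{equation}\label{a:transpB}
\|f(t)\|_{B^s}\leq\|f_0\|_{B^s}+C\int_0^t\Big(\|g\|_{B^s}+\|\nabla v\|_{L^\infty}\|f\|_{B^s}+\|\nabla f\|_{L^\infty}\|v\|_{B^s}\Big)\dd\tau.
\end{equation}

\end{document}
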